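\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\critset}[2]{\operatorname{crit}_{#1}(#2)}
\newcommand{\numcrit}[2]{\left\vert\operatorname{crit}_{#1}(#2)\right\vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the dichotomy for vertex-critical $(P_5,H)$-free graphs with $H$ bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if its chromatic number is $k$ and drops whenever a vertex is deleted. Beaton and Cameron proved that, for $k\ge5$ and bipartite $H$, the number of $k$-vertex-critical graphs with no induced $P_5$ or $H$ is finite exactly when $H$ has no induced $2P_2$. Their proof rests on the theorem of Chudnovsky, Kim, Oum, and Seymour on unavoidable induced subgraphs of large prime graphs.

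We give a short proof from first principles that uses no prime graphs, Ramsey theory, or structure theorems. It also shows that, in the finite case, every such graph has at most $(k|V(H)|)^{2k^3}$ vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

We call a graph $G$ \emph{$k$-vertex-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for each vertex $v$. A graph fails to be $(k-1)$-colourable precisely when one of these graphs occurs in it as an induced subgraph. So, in a hereditary class containing only finitely many of them, the failure always has a certificate of bounded size, which exhaustive search finds in polynomial time. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and \emph{$(P_5,H)$-free} if it is both $P_5$-free and $H$-free. As in~\cite{BC}, we write $\critset{k}{P_5,H}$ for the set of $k$-vertex-critical $(P_5,H)$-free graphs, up to isomorphism.

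Ho\`ang, Kami\'nski, Lozin, Sawada, and Shu~\cite{HKLSS} showed that $k$-colourability of $P_5$-free graphs can be decided in polynomial time for each fixed $k$. Nevertheless, Ho\`ang, Moore, Recoskie, Sawada, and Vatshelle~\cite{HMRSV} constructed, for each $k\ge5$, infinitely many $k$-vertex-critical graphs that are $2P_2$-free, and hence $P_5$-free. Attention therefore turned to the graphs $H$ that make $\critset{k}{P_5,H}$ finite. Complete bipartite graphs do, by a result of Kami\'nski and Pstrucha~\cite{KP}. K.~Cameron, Goedgebeur, Huang, and Shi~\cite{CGHS} classified the graphs $H$ of order four and asked about order five, where many cases were then settled individually (see~\cite{BH,Jooken} for recent examples).

Beaton and Cameron~\cite{BC} dealt with all bipartite graphs $H$ at once: for $k\ge5$, the set $\critset{k}{P_5,H}$ is finite if and only if $H$ is $2P_2$-free. Theirs is the only earlier proof that we know. It first reduces the problem to prime graphs by an induction on homogeneous sets (see also~\cite{BH}). It then invokes the Ramsey-type theorem of Chudnovsky, Kim, Oum, and Seymour~\cite{CKOS}, which finds in every large prime graph a large member of one of seven families, or the complement of one. Finally, it rules out each of these outcomes. Most of the work lies in the theorem of~\cite{CKOS}, and no explicit bound is stated in~\cite{BC}.

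\subsection{Our contributions}

We prove the full dichotomy (Theorem~\ref{thm:dichotomy}) without assuming any result from the literature. For fixed $k$, the proof bounds the order of the critical graphs by a polynomial in $|V(H)|$.

The idea is to bound the size of minimal obstructions to \emph{list} colouring. In the graphs under consideration, a colour class can act across the cut between a neighbourhood $N(v)$ and the rest of the graph in only a bounded number of ways. Splitting the graph along such a cut therefore costs only a constant factor in the size of an obstruction. In a $P_5$-free graph, two rounds of splitting lower the clique number, and induction finishes the proof.

Several ingredients come from earlier work. The nested neighbourhoods in Lemma~\ref{lem:traces}, and the idea of branching until the ends of every edge across a cut have disjoint lists, are from the algorithm in~\cite{HKLSS}. Chudnovsky, Goedgebeur, Schaudt, and Zhong~\cite{CGSZ} bounded critical graphs by passing to lists and combining the obstructions found in different branches. List obstructions are also used in~\cite{KP} and in Rz\k{a}\.zewski's recent finiteness theorem for $(P_4+\ell P_1)$-free graphs~\cite{Rz}. The induction in Lemma~\ref{lem:induction} is a short instance of the path argument of Gy\'arf\'as~\cite{Gy}. What we add is that forbidding a half-graph makes the number of branches independent of the order of the graph, and that this is enough to replace all of the theory of prime graphs. Lemmas~\ref{lem:embed} and~\ref{lem:infinite} are known, and we prove them only to keep the paper self-contained.

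\subsection{Outline}

Section~\ref{sec:prelims} contains the notation and the two known lemmas. The new argument consists of the three lemmas of Section~\ref{sec:main}, from which we then deduce the dichotomy. Section~\ref{sec:conclusion} has two closing remarks.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. The path on $t$ vertices is $P_t$, the disjoint union of two edges is $2P_2$, and $[k]=\{1,\dots,k\}$. We write $x\sim y$ when $x$ and $y$ are adjacent, $N(v)$ for the set of neighbours of $v$, and $N(S)=\bigcup_{v\in S}N(v)$. A set of vertices is \emph{stable} if it spans no edge. When we speak of the components, the colourings, or the clique number $\omega(X)$ of a vertex set $X$, we mean those of the subgraph it induces. All colourings are proper.

The \emph{half-graph} $H_n$ consists of disjoint stable sets $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$, with $a_i\sim b_j$ exactly when $i\ge j$.

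\begin{lemma}[\cite{LR}]\label{lem:embed}
Every $2P_2$-free bipartite graph on $n$ vertices is an induced subgraph of $H_n$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a bipartition. Two vertices of $A$ with incomparable neighbourhoods would give an induced $2P_2$, so we can list $A$ with each neighbourhood contained in the next. Insert each vertex of $B$ into the list just before its first neighbour, or at the end if it has none. Now $a\in A$ is adjacent to $b\in B$ exactly when $b$ precedes $a$. Map the $i$th vertex of the list to $a_i$ if it lies in $A$, and to $b_i$ otherwise.
\end{proof}

\begin{lemma}[\cite{HMRSV}]\label{lem:infinite}
For each $k\ge5$, infinitely many $k$-vertex-critical graphs are $2P_2$-free.
\end{lemma}

\begin{proof}
Adding a vertex adjacent to all others turns a $k$-vertex-critical graph into a $(k+1)$-vertex-critical one and creates no induced $2P_2$. So we may assume $k=5$. For $p\ge1$, let $G_p$ have vertices $0,1,\dots,4p$, where $i<j$ are adjacent when
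\[
j-i\in\{1,4p\}\qquad\text{or}\qquad j-i\equiv 2,3\pmod 4.
\]
This set of differences is invariant under $d\mapsto 4p+1-d$, so rotation modulo $4p+1$ is an automorphism.

Any four consecutive vertices form a clique. A $4$-colouring would thus give $0,4,\dots,4p$ the same colour, although $0\sim 4p$. On the other hand, the residues modulo $4$ give a $4$-colouring of $G_p-0$. By symmetry, $G_p$ is $5$-vertex-critical.

Suppose that $G_p$ has an induced $2P_2$. After a rotation, its edges are $0z$ and $xy$. As $x$ and $y$ are adjacent non-neighbours of $0$, we may assume that $x\equiv1$ and $y\equiv0\pmod4$. If $z=1$ or $z\equiv2\pmod 4$, then $z\sim y$. If $z=4p$ or $z\equiv3\pmod 4$, then $z\sim x$. These cases cover every neighbour $z$ of $0$, a contradiction.
\end{proof}

\section{Minimal obstructions in $(P_5,H_n)$-free graphs}\label{sec:main}

For the next three lemmas, fix $k,n\ge1$ and a $k$-colourable $(P_5,H_n)$-free graph $G$.

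A \emph{list assignment} $L$ gives each vertex $u$ of $G$ a possibly empty set $L(u)\subseteq[k]$. An \emph{$L$-colouring} of $Y\subseteq V(G)$ is a colouring of $Y$ in which each $u\in Y$ gets a colour from $L(u)$. We call $Y$ a \emph{minimal $L$-obstruction} if $Y$ has no $L$-colouring but each proper subset of $Y$ has one. For nonempty $X\subseteq V(G)$, define
\[
f(X)=\max\{|Y| : Y\subseteq X\text{ is a minimal $L$-obstruction for some }L\},
\]
and put $f(\emptyset)=0$. Minimal obstructions are connected, so for nonempty $X$,
\begin{equation}\label{eq:components}
f(X)=\max\{f(C): C\text{ is a component of }X\}.
\end{equation}

We first count the ways in which a colour class can act across the cut defined by a neighbourhood.

\begin{lemma}\label{lem:traces}
For every vertex $v$, the family
\[
\mathcal T_v=\{N(S)\setminus N(v): S\subseteq N(v)\text{ is stable}\}
\]
has at most $(kn)^k$ members. (Here $S$ may be empty.)
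\end{lemma}

\begin{proof}
Partition $N(v)$ into stable sets $A_1,\dots,A_k$, and $V(G)\setminus N(v)$ into stable sets $B_1,\dots,B_k$, allowing empty parts. It is enough to show, for each $j$, that $N(S)\cap B_j$ takes at most $kn$ values. Fix $j$, and call $N(a)\cap B_j$ the \emph{trace} of a vertex $a\in N(v)$.

Nonadjacent vertices $a,a'\in N(v)$ have traces that are comparable under inclusion. Otherwise, take $b$ in the trace of $a$ but not of $a'$, and $b'$ in the trace of $a'$ but not of $a$; then $b,a,v,a',b'$ is an induced $P_5$. Hence the traces of the vertices of a stable set $S\subseteq N(v)$ are nested, and their union $N(S)\cap B_j$ is empty or is itself a trace.

The vertices of each $A_i$ have at most $n-1$ distinct nonempty traces. Indeed, suppose that $a_1,\dots,a_n\in A_i$ have strictly increasing nonempty traces. For each $s\in[n]$, choose $b_s$ in the trace of $a_s$ and in none of the earlier ones. Then $a_r\sim b_s$ exactly when $r\ge s$, so these $2n$ vertices induce $H_n$, a contradiction. Thus $N(S)\cap B_j$ takes at most $1+k(n-1)\le kn$ values.
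\end{proof}

Put $M=(kn)^{k^2}$, so that there are at most $M$ ways to choose one member of $\mathcal T_v$ for each of the $k$ colours.

\begin{lemma}\label{lem:split}
For every $X\subseteq V(G)$ and every $v\in V(G)$,
\[
f(X)\le M\cdot\max\{f(X\cap N(v)),\ f(X\setminus N(v))\}.
\]
\end{lemma}

\begin{proof}
Let $A=N(v)$ and $B=V(G)\setminus N(v)$, and let $Y\subseteq X$ be a minimal $L$-obstruction. For each tuple $T=(T_1,\dots,T_k)$ of members of $\mathcal T_v$, form $L_T$ from $L$ by removing each colour $c$ from the lists of
\begin{itemize}
\item the vertices of $T_c$, and
\item the vertices of $A$ that have a neighbour in $B\setminus T_c$.
\end{itemize}
The lists have only shrunk, so $Y$ contains a minimal $L_T$-obstruction $Y_T$. The ends of any edge $ab$ with $a\in A$ and $b\in B$ have disjoint lists in $L_T$, since $c$ is removed from $b$ if $b\in T_c$ and from $a$ otherwise. Hence $Y_T$ lies within $A$ or within $B$, as otherwise we could colour its two parts separately. So $|Y_T|\le\max\{f(X\cap A),f(X\cap B)\}$.

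There are at most $M$ tuples $T$, so it remains to show that $Z=\bigcup_T Y_T$ is all of $Y$. If it is not, then $Z$ has an $L$-colouring $\varphi$. For each $c\in[k]$, let $S_c$ be the stable set of vertices of $Z\cap A$ coloured $c$, and choose $T_c=N(S_c)\cap B\in\mathcal T_v$. No vertex of $T_c$ is coloured $c$, and no vertex of $S_c$ has a neighbour in $B\setminus T_c$. For this tuple $T$, therefore, $\varphi$ is an $L_T$-colouring of $Z$. This is impossible because $Y_T\subseteq Z$.
\end{proof}

We now apply Lemma~\ref{lem:split} twice to lower the clique number.

\begin{lemma}\label{lem:induction}
If $w\ge0$ is an integer and $X\subseteq V(G)$ has $\omega(X)\le w$, then $f(X)\le M^{2w}$.
\end{lemma}

\begin{proof}
We use induction on $w$. The claim holds for $X=\emptyset$, which covers $w=0$. So let $w\ge1$ and $m=M^{2w-2}$. By~\eqref{eq:components}, we may assume that $X$ is nonempty and connected. For $u\in X$ we have $\omega(X\cap N(u))\le w-1$, so by induction
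\begin{equation}\label{eq:nbhd}
f(W)\le m\qquad\text{whenever $u\in X$ and $W\subseteq X\cap N(u)$.}
\end{equation}

Fix $x\in X$, and let $C$ be a component of $X\setminus N(x)$. We claim that $f(C)\le Mm$. This is clear if $C=\{x\}$. Otherwise $x\notin C$ and, since $X$ is connected, some $y\in X\cap N(x)$ has a neighbour in $C$. Let $D$ be any component of $C\setminus N(y)$. Since $C$ is connected and meets $N(y)$, some $z\in C\cap N(y)$ has a neighbour in $D$. If $z$ also had a non-neighbour in $D$, then $D$ would contain an edge $dd'$ with $z\sim d$ and $z\nsim d'$, and $x,y,z,d,d'$ would be an induced $P_5$. So $D\subseteq N(z)$, and $f(D)\le m$ by~\eqref{eq:nbhd}. It follows from~\eqref{eq:components} that $f(C\setminus N(y))\le m$, and~\eqref{eq:nbhd} gives $f(C\cap N(y))\le m$. Lemma~\ref{lem:split}, applied to $C$ and $y$, proves the claim.

By the claim and~\eqref{eq:components}, $f(X\setminus N(x))\le Mm$, while $f(X\cap N(x))\le m$ by~\eqref{eq:nbhd}. Lemma~\ref{lem:split}, applied to $X$ and $x$, now gives $f(X)\le M^2m=M^{2w}$.
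\end{proof}

\begin{theorem}\label{thm:half}
For all $k,n\ge1$, every graph in $\critset{k}{P_5,H_n}$ has at most $(kn)^{2k^3}$ vertices.
\end{theorem}

\begin{proof}
Such a graph $G$ is $k$-colourable, so Lemma~\ref{lem:induction} applies with $X=V(G)$ and $w=k$. If $L$ gives every vertex the list $[k-1]$, then $V(G)$ is a minimal $L$-obstruction. Hence $|V(G)|\le f(V(G))\le M^{2k}=(kn)^{2k^3}$.
\end{proof}

We obtain the dichotomy of Beaton and Cameron~\cite{BC}, together with a bound.

\begin{theorem}\label{thm:dichotomy}
For every $k\ge5$ and every bipartite graph $H$, we have $\numcrit{k}{P_5,H}<\infty$ if and only if $H$ is $2P_2$-free. In that case, every graph in $\critset{k}{P_5,H}$ has at most $(k|V(H)|)^{2k^3}$ vertices.
\end{theorem}

\begin{proof}
If $H$ is $2P_2$-free and has $n$ vertices, then every $H$-free graph is $H_n$-free by Lemma~\ref{lem:embed}, and Theorem~\ref{thm:half} gives the bound. Otherwise both $H$ and $P_5$ contain an induced $2P_2$, so the infinitely many graphs from Lemma~\ref{lem:infinite} all belong to $\critset{k}{P_5,H}$.
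\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof also applies to list colouring. A minimal obstruction for lists contained in $[k-1]$ is $k$-colourable: colour all but one vertex from their lists and give the last vertex colour $k$. If the obstruction is $(P_5,H_n)$-free, then Lemma~\ref{lem:induction} shows that it too has at most $(kn)^{2k^3}$ vertices.

We have not tried to optimize the exponent. For $k\ge5$, the graphs in Lemma~\ref{lem:infinite} have order $4p+k-4$, and they are $H_n$-free whenever this is less than $2n$. For fixed $k\ge5$, the largest order of a graph in $\critset{k}{P_5,H_n}$ therefore grows at least linearly and at most polynomially in $n$. It would be interesting to know whether the degree of the polynomial must increase with $k$.

\begin{thebibliography}{99}

\bibitem{BC}
I.~Beaton and B.~Cameron.
A dichotomy for the number of vertex-critical $(P_5,H)$-free graphs when $H$ is bipartite.
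arXiv:2608.20045, 2026.

\bibitem{BH}
M.~Belavadi and C.~T. Ho\`ang.
Structural description of (bull, house)-free graphs.
arXiv:2604.27594, 2026.

\bibitem{CGHS}
K.~Cameron, J.~Goedgebeur, S.~Huang, and Y.~Shi.
$k$-Critical graphs in $P_5$-free graphs.
\emph{Theoret. Comput. Sci.}, 864:80--91, 2021.

\bibitem{CGSZ}
M.~Chudnovsky, J.~Goedgebeur, O.~Schaudt, and M.~Zhong.
Obstructions for three-coloring and list three-coloring $H$-free graphs.
\emph{SIAM J. Discrete Math.}, 34:431--469, 2020. arXiv:1703.05684.

\bibitem{CKOS}
M.~Chudnovsky, R.~Kim, S.~Oum, and P.~Seymour.
Unavoidable induced subgraphs in large graphs with no homogeneous sets.
\emph{J. Combin. Theory Ser. B}, 118:1--12, 2016.

\bibitem{Gy}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
\emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{HKLSS}
C.~T. Ho\`ang, M.~Kami\'nski, V.~Lozin, J.~Sawada, and X.~Shu.
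Deciding $k$-colorability of $P_5$-free graphs in polynomial time.
\emph{Algorithmica}, 57:74--81, 2010. arXiv:cs/0702043.

\bibitem{HMRSV}
C.~T. Ho\`ang, B.~Moore, D.~Recoskie, J.~Sawada, and M.~Vatshelle.
Constructions of $k$-critical $P_5$-free graphs.
\emph{Discrete Appl. Math.}, 182:91--98, 2015.

\bibitem{Jooken}
J.~Jooken.
Vertex-critical $(P_5,\text{chair})$-free and $(P_5,\text{cricket})$-free graphs.
arXiv:2605.28537, 2026.

\bibitem{KP}
M.~Kami\'nski and A.~Pstrucha.
Certifying coloring algorithms for graphs without long induced paths.
\emph{Discrete Appl. Math.}, 261:258--267, 2019.

\bibitem{LR}
V.~Lozin and G.~Rudolf.
Minimal universal bipartite graphs.
\emph{Ars Combin.}, 84:345--356, 2007.

\bibitem{Rz}
P.~Rz\k{a}\.zewski.
Parameterized complexity of $k$-Coloring in graphs with no long induced paths.
arXiv:2608.17835, 2026.

\end{thebibliography}
\end{document}
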